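\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}

\title[Cyclic coverings of coprime commutators]{On cyclic coverings of coprime commutators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. Acciarri and Shumyatsky proved that if the coprime commutators of type $\gamma_j^*$ are covered by $m$ cyclic subgroups, then $\gamma_j^*(G)$ is cyclic modulo a normal subgroup of $G$ of $m$-bounded order. They also proved that, for $j\geq2$, the same assumption on the coprime commutators of type $\delta_j^*$ forces $\delta_j^*(G)$ to have $m$-bounded order. We give a short proof of both theorems. A commutator calculation reduces them to the case where the subgroup in question is abelian, and that case is settled by taking determinants. The only results quoted in the proof are Dicman's lemma and Schur's theorem.
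\end{abstract}

\maketitle

\section{Introduction}

A subset of a group is said to be covered by a family of subgroups if it lies in their union. Coverings by finitely many cyclic subgroups are very restrictive. Baer observed that only finite groups and cyclic groups admit one (see \cite[p.~105]{Rob1}). Fern\'andez-Alcober and Shumyatsky \cite{FS} obtained the same dichotomy for $G'$ when the commutators of $G$ are so covered. Cutolo and Nicotera \cite{CN} proved that such a covering of the values of the lower central word $\gamma_j$ makes $\gamma_j(G)$ finite-by-cyclic.

This paper concerns the analogous results for the coprime commutators of a finite group $G$, which Shumyatsky \cite{Sh} defined by the following recursion. The $\gamma_1^*$-commutators and the $\delta_0^*$-commutators are all the elements of $G$. The higher ones have the form $[a,b]$ with $(|a|,|b|)=1$. Such an element is a $\gamma_{j+1}^*$-commutator if $a$ is a power of a $\gamma_j^*$-commutator, and a $\delta_{j+1}^*$-commutator if both $a$ and $b$ are powers of $\delta_j^*$-commutators. The subgroups that these commutators generate are written $\gamma_j^*(G)$ and $\delta_j^*(G)$. By \cite{Sh}, $\gamma_j^*(G)$ is the nilpotent residual of $G$ for $j\geq2$, and the subgroups $\delta_j^*(G)$ form the lower Fitting series. We shall not need these two facts.

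Our purpose is to give a short proof of the following results of Acciarri and Shumyatsky \cite{AS}. A quantity is called $m$-bounded if it is bounded above by a function of $m$ alone. In particular, the bounds below do not depend on $j$.

\begin{theorem}\label{gammathm}
Let $j\geq1$, and suppose that the $\gamma_j^*$-commutators of a finite group $G$ are covered by $m$ cyclic subgroups. Then $G$ has a normal subgroup $\Delta\leq\gamma_j^*(G)$ of $m$-bounded order such that $\gamma_j^*(G)/\Delta$ is cyclic.
\end{theorem}

Together with Baer's observation, the case $j=1$ gives a statement about arbitrary groups.

\begin{corollary}
Any group that is a union of $m$ cyclic subgroups is cyclic modulo a finite normal subgroup of $m$-bounded order.
\end{corollary}

For the commutators $\delta_j^*$ with $j\geq2$ the cyclic quotient disappears.

\begin{theorem}\label{deltathm}
Let $j\geq2$, and suppose that the $\delta_j^*$-commutators of a finite group $G$ are covered by $m$ cyclic subgroups. Then $\delta_j^*(G)$ has $m$-bounded order.
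\end{theorem}

Theorem \ref{gammathm} is applied in \cite{FMS}, both theorems are surveyed in \cite{survey}, and a profinite analogue for countable coverings is obtained in \cite{AS25}. These papers quote the theorems from \cite{AS}, and we know of no other proof.

The proof in \cite{AS} has three substantial parts. The first bounds the order of a noncyclic $p$-group covered by $m$ cyclic subgroups \cite[Lemma 2.9]{AS}. The second finds a suitable $p'$-element $y$ for which $[P,y]$ is noncyclic, where $P$ is a certain normal $p$-subgroup \cite[Lemmas 2.11 and 3.1]{AS}. This is a case analysis involving quaternion groups, Turull's towers \cite{Tur}, a focal subgroup theorem from \cite{AST} and a separate treatment of the prime $2$. The third uses the hypercentre and a theorem of Baer to reach nilpotent subgroups of bounded class.

We avoid all three. Let $W$ be the subgroup generated by the commutators in question, and let $e=m!$. Lemma \ref{lift} shows that it is enough to prove that the $e$th powers in $W/W'$ form a cyclic group or, for Theorem \ref{deltathm}, a trivial one. Once we work with $e$th powers, the first part of the original proof can be replaced by the pigeonhole principle. The second is replaced by the remark that a nontrivial $p'$-automorphism $y$ of an elementary abelian $p$-group $V$, with $[V,y]$ cyclic, cannot have determinant $1$.

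Several ingredients are borrowed. The first two paragraphs of the proof of Lemma \ref{lift} adapt calculations from the proof of \cite[Theorem 1.3]{AS}; our point is that they need no previous reduction to $p$-groups. The passage from there to Schur's theorem has a qualitative counterpart for nilpotent profinite groups in \cite[Lemmas 2.2 and 2.3]{AS25}. Lemma \ref{basic}(2) is noted in \cite{AS}. The two halves of the proof of Lemma \ref{product} are versions of \cite[Lemma 2.7]{AS} and \cite[Lemma 2.4]{AST}. The remark on determinants is a standard fact about pseudo-reflections. All of these are proved below.

From now on all groups are finite, $m$ is a fixed positive integer, and
\[
e=m!.
\]
We write $H^n$ for the subgroup generated by the $n$th powers of the elements of a group $H$. A subset of $H$ is called normal if it is invariant under conjugation.

\section{Preliminaries}

We start with three elementary remarks.

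\begin{lemma}\label{count}
If an abelian group $U$ is a union of $m$ cyclic subgroups, then $U^e$ is cyclic.
\end{lemma}

\begin{proof}
The largest of these subgroups has index at most $m$, so it contains $U^e$.
\end{proof}

\begin{lemma}\label{coprime}
Let $g$ and $y$ be elements of a group. If $y$ is a $p'$-element and $[g,y]$ is a $p$-element commuting with $y$, then $[g,y]=1$.
\end{lemma}

\begin{proof}
We have $[g,y]^{|y|}=[g,y^{|y|}]=1$, and $|y|$ is prime to $p$.
\end{proof}

An elementary abelian normal $p$-subgroup $V$ of a group $G$ is a vector space over $\mathbb F_p$ on which $G$ acts by conjugation. This action gives a homomorphism $\det\colon G\to\mathbb F_p^\times$.

\begin{lemma}\label{det}
With this notation, let $y\in G$ be a $p'$-element such that $[V,y]$ is cyclic. If $\det y=1$, then $[V,y]=1$.
\end{lemma}

\begin{proof}
The element $y$ acts trivially on $V/[V,y]$, and $[V,y]$ has dimension at most one. Hence $y$ acts on $[V,y]$ as the scalar $\det y=1$. By Lemma \ref{coprime}, $[v,y]=1$ for all $v\in V$.
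\end{proof}

We use two classical results in their quantitative form.
\begin{itemize}
\item \emph{Dicman's lemma} (see \cite[14.5.7]{Rob2} and its proof). A group generated by a normal subset of $s$ elements, each of order at most $n$, has order at most $n^s$.
\item \emph{Schur's theorem} (see \cite[Theorem 4.12]{Rob1} or the proof of \cite[10.1.4]{Rob2}). The order of $H'$ is bounded in terms of $|H:Z(H)|$.
\end{itemize}

The next lemma provides the reduction to abelian groups. It does not involve coprime commutators.

\begin{lemma}\label{lift}
Let $W$ be a group generated by a normal subset $X$ that is covered by $m$ cyclic subgroups. Suppose that $(W/W')^e$ is cyclic. Then $W$ has a characteristic subgroup $\Delta$ of $m$-bounded order such that $W/\Delta\cong(W/W')^e$.
\end{lemma}

\begin{proof}
Put $Z=Z(W)$ and $K=W^e$, and let $x\in X$. Every conjugate of $\langle x\rangle$ lies in one of the $m$ cyclic subgroups, and each of these has at most one subgroup of order $|x|$. So $\langle x\rangle$ has at most $m$ conjugates. The group $W$ permutes them, and its $e$th powers fix them all. Thus $K$ normalizes $\langle x\rangle$. As the automorphism group of $\langle x\rangle$ is abelian, $K'$ centralizes $x$. Since $X$ generates $W$, we obtain $K'\leq Z$.

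Let $x\in X$ and $k\in K$. The commutator $[x,k]$ lies in $\langle x\rangle\cap K$, so it commutes with $x$ and, modulo $Z$, with $k$. Since $x^e\in K$, it follows that
\[
[x,k^e]\equiv[x,k]^e=[x^e,k]\equiv1\pmod Z.
\]
Hence $k^e$ belongs to the second centre $Z_2(W)$. In particular, the subgroup $A=W^{e^2}$ is contained in $Z_2(W)$.

For each $a\in A$ the map $g\mapsto[a,g]$ is therefore a homomorphism from $W$ to $Z$, and so $A$ centralizes $W'$. Moreover $A/(A\cap W')$ embeds in the cyclic group $(W/W')^e$. Being cyclic modulo a central subgroup, $A$ is abelian. Consequently
\[
[a^{e^2},g]=[a,g]^{e^2}=[a,g^{e^2}]=1\qquad\text{for all }a\in A,\ g\in W,
\]
and the exponent of $W/Z$ divides $e^4$. The image of $X$ in $W/Z$ is thus covered by $m$ subgroups of order at most $e^4$, so it has at most $me^4$ elements. By Dicman's lemma $|W:Z|$ is $m$-bounded, and by Schur's theorem so is $|W'|$.

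Finally, let $\Delta/W'$ be the kernel of the $e$th power map on $W/W'$. Then $\Delta$ is characteristic in $W$ and $W/\Delta\cong(W/W')^e$. Since the abelian group $W/W'$ can be generated by $m$ elements, $|\Delta|\leq e^m|W'|$.
\end{proof}

We now turn to coprime commutators.

\begin{lemma}\label{basic}
Let $G$ be a group and $N$ a normal subgroup of $G$.
\begin{itemize}
\item[(1)] Every $\delta_{i+1}^*$-commutator of $G$ is a $\delta_i^*$-commutator.
\item[(2)] The $\gamma_i^*$-commutators of $G/N$ are exactly the images of those of $G$. The same holds for the $\delta_i^*$-commutators.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is trivial for $i=0$ and follows from the definition by induction on $i$. Part (2) also follows by induction, once we check that coprime pairs descend and lift. Clearly elements of coprime orders have images of coprime orders. Conversely, suppose that $aN$ and $bN$ have coprime orders, and let $\pi$ be the set of primes dividing $|aN|$. The $\pi$-part of $a$ and the $\pi'$-part of $b$ are powers of $a$ and $b$, they have coprime orders, and their images are $aN$ and $bN$.
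\end{proof}

For the rest of this section, $w$ stands for $\gamma_j^*$ or $\delta_j^*$ with $j\geq2$. We assume that the $w$-commutators of $G$ are covered by $m$ cyclic subgroups, and we put $W=w(G)$. The $w$-commutators form a normal subset, and the covering subgroups can be replaced by their intersections with $W$. So, in order to apply Lemma \ref{lift}, we only have to study the abelian group $B=(W/W')^e$.

The group $B$ is trivial (respectively, cyclic) if $B/B^p$ is so for every prime $p$. Fix $p$, and let $N/W'$ be the product of $B^p$ and the Hall $p'$-subgroup of $W/W'$. Then $N$ is normal in $G$, the group $W/N$ is an abelian $p$-group, and $(W/N)^e\cong B/B^p$. By Lemma \ref{basic}(2), $G/N$ inherits the covering hypothesis and $w(G/N)=W/N$. Thus, in proving that $B$ is trivial or cyclic, we may assume that
\begin{equation}\label{red}
W\text{ is an abelian $p$-group and }V=W^e\text{ is elementary abelian.}\tag{$*$}
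\end{equation}
If $w=\gamma_j^*$, let $Y$ be the set of all $p'$-elements of $G$. If $w=\delta_j^*$, let $Y$ be the set of those $p'$-elements that are powers of $\delta_{j-1}^*$-commutators.

\begin{lemma}\label{product}
Assume \eqref{red}. Then $[V,y]$ is cyclic for every $y\in Y$, and $V=\prod_{y\in Y}[V,y]$.
\end{lemma}

\begin{proof}
Let $y\in Y$. The map $u\mapsto[u,y]$ is an endomorphism of $W$ with image $U=[W,y]$. By Lemma \ref{coprime} its kernel meets $U$ trivially, so it permutes $U$. Hence every element of $U$ has the form $[u,y]$ with $u\in U$, and here $(|u|,|y|)=1$. Induction on $i$ now shows that $U$ consists of $\gamma_i^*$-commutators for all $i\geq1$. If $w=\delta_j^*$, then by Lemma \ref{basic}(1) $y$ is a power of a $\delta_i^*$-commutator for each $i<j$, and the same induction shows that $U$ consists of $\delta_i^*$-commutators for all $i\leq j$. In either case $U$ consists of $w$-commutators and so is a union of $m$ cyclic subgroups. By Lemma \ref{count}, $[V,y]=U^e$ is cyclic.

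The subgroup $M=\prod_{y\in Y}[W,y]$ is normal in $G$, because $Y$ is a normal subset. Of two elements of coprime orders, at least one is a $p'$-element. Hence every $w$-commutator, or its inverse, has the form $[g,y]$ with $g\in G$ and $y\in Y$. This element lies in $W$, so it is a $p$-element and commutes with $y$ modulo $M$. Lemma \ref{coprime}, applied in $G/M$, shows that it lies in $M$. Therefore $W=M$, and taking $e$th powers gives $V=\prod_{y\in Y}[V,y]$.
\end{proof}

\section{Theorem \ref{deltathm}}

The assumption $j\geq2$ ensures that the elements of $Y$ have determinant $1$.

\begin{proof}[Proof of Theorem \ref{deltathm}]
Put $W=\delta_j^*(G)$. By Lemma \ref{lift} it is enough to show that $(W/W')^e=1$. So we may assume \eqref{red}, and we must prove that $V=1$.

Let $y\in Y$. Since $j-1\geq1$, the element $y$ is a power of a commutator, and so $\det y=1$. By Lemma \ref{product} the subgroup $[V,y]$ is cyclic, and by Lemma \ref{det} it is then trivial. Hence $V=\prod_{y\in Y}[V,y]=1$.
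\end{proof}

\section{Theorem \ref{gammathm}}

Here the determinants need not be trivial. We use instead that $\mathbb F_p^\times$ is cyclic.

\begin{proof}[Proof of Theorem \ref{gammathm}]
Put $W=\gamma_j^*(G)$. Characteristic subgroups of $W$ are normal in $G$, so by Lemma \ref{lift} it is enough to show that $(W/W')^e$ is cyclic. If $j=1$, then $W=G$ is a union of $m$ cyclic subgroups and Lemma \ref{count} applies to $W/W'$. Let $j\geq2$. We may assume \eqref{red}, and we must prove that $V$ is cyclic.

Regard $\bar G=G/C_G(V)$ as a group of linear transformations of $V$, and let $S$ be the kernel of the determinant on $\bar G$. The $p'$-elements of $\bar G$ are precisely the images of the elements of $Y$. By Lemmas \ref{product} and \ref{det}, no nontrivial one lies in $S$. So $S$ is a $p$-group, and it contains $\bar G'$. Also $W\leq C_G(V)$, whence $\gamma_j^*(\bar G)=1$ by Lemma \ref{basic}(2).

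We claim that every $p'$-element $h$ of $\bar G$ is central. Take any $c_0\in\bar G$ and put $c_i=[c_{i-1},h]$ for $i\geq1$. The elements $c_1,c_2,\dots$ lie in the $p$-group $S$, so by induction $c_i$ is a $\gamma_i^*$-commutator for each $i\geq1$. Thus $c_j=1$. By Lemma \ref{coprime}, $c_{i+1}=1$ implies $c_i=1$ whenever $i\geq1$. Hence $[c_0,h]=c_1=1$, as claimed.

The $p'$-elements of $\bar G$ therefore form a subgroup $H$. Since $H\cap S=1$, the determinant embeds $H$ in $\mathbb F_p^\times$. So $H$ is cyclic, generated by the image of some $y\in Y$. Lemma \ref{product} now shows that $V=[V,H]=[V,y]$, and that this group is cyclic.
\end{proof}

\begin{thebibliography}{00}

\bibitem{AS} C. Acciarri, P. Shumyatsky, On finite groups in which coprime commutators are covered by few cyclic subgroups, \textit{J. Algebra} \textbf{407} (2014), 358--371. Statements are numbered as in arXiv:1311.6148.

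\bibitem{survey} C. Acciarri, P. Shumyatsky, Coverings of commutators in profinite groups, arXiv:1511.07843.

\bibitem{AS25} C. Acciarri, P. Shumyatsky, Coprime commutators in profinite groups, arXiv:2510.03754.

\bibitem{AST} C. Acciarri, P. Shumyatsky, A. Thillaisundaram, Conciseness of coprime commutators in finite groups, \textit{Bull. Aust. Math. Soc.} \textbf{89} (2014), 252--258.

\bibitem{CN} G. Cutolo, C. Nicotera, Verbal sets and cyclic coverings, \textit{J. Algebra} \textbf{324} (2010), 1616--1624.

\bibitem{FMS} G.\,A. Fern\'andez-Alcober, M. Morigi, P. Shumyatsky, Procyclic coverings of commutators in profinite groups, arXiv:1405.5352.

\bibitem{FS} G.\,A. Fern\'andez-Alcober, P. Shumyatsky, On groups in which commutators are covered by finitely many cyclic subgroups, \textit{J. Algebra} \textbf{319} (2008), 4844--4851.

\bibitem{Rob1} D.\,J.\,S. Robinson, \textit{Finiteness Conditions and Generalized Soluble Groups}, Part 1, Springer-Verlag, 1972.

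\bibitem{Rob2} D.\,J.\,S. Robinson, \textit{A Course in the Theory of Groups}, 2nd ed., Springer-Verlag, 1996.

\bibitem{Sh} P. Shumyatsky, Commutators of elements of coprime orders in finite groups, \textit{Forum Math.} \textbf{27} (2015), 575--583; arXiv:1208.3177.

\bibitem{Tur} A. Turull, Fitting height of groups and of fixed points, \textit{J. Algebra} \textbf{86} (1984), 555--566.

\end{thebibliography}

\end{document}
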